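\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\aff}{Aff}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\dq}{\dist_{\mathrm{q}}}
\newcommand{\prob}{\mathcal{M}^1_+}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\cs}{\mathrm{C}^*}
\newcommand{\js}{\mathcal{Z}}
\newcommand{\uhf}{\mathcal{Q}}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
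\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\title[Quantum fields without classification]{Fields of quantum metric Choquet simplices without classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Jacelon's theorem that a continuous family of dynamical systems on a compact metric space gives rise to a continuous field of classifiable $\cs$-algebraic quantum metric Choquet simplices, whose fibres are continuous for the quantum Gromov--Hausdorff distance when the dynamics are continuous for the equivariant one. The original argument lifts the dynamics by classifying embeddings into nonsimple $\cs$-algebras. Ours uses neither classification nor $K$-theory: the lifts are made from quantile functions and tridiagonal matrices. They are moreover automorphisms, and the connectedness and Lipschitz hypotheses can be dropped.
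\end{abstract}

\maketitle

\section{Introduction} \label{section:intro}

The aim of this article is an elementary proof of the main theorem of \cite{Jacelon}. There, Jacelon adapts Rieffel's compact quantum metric spaces \cite{Rieffel04} from states to traces, and calls the resulting objects \emph{quantum metric Choquet simplices}. Dynamical examples come from realising a compact metric space $X$ as the extreme tracial boundary of a simple $\cs$-algebra $A_X$, lifting a homeomorphism of $X$ to $A_X$ and passing to the crossed product. His theorem, a tracial counterpart of a result of Kaad and Kyed \cite{KK}, says that this can be done continuously in a parameter. We prove it in the following form.

\begin{thm} \label{thm:main}
Let $(X,\rho)$ be a compact metric space, $\Theta$ a compact metrisable space and $(h_\theta)_{\theta\in\Theta}$ a continuous family of homeomorphisms of $X$. Then, some unital classifiable $\cs$-algebraic quantum metric Bauer simplex $A_X$ associated with $(X,\rho)$ carries a point-norm continuous family of automorphisms $\alpha=(\alpha_\theta)_{\theta\in\Theta}$ inducing $(h_\theta)_{\theta\in\Theta}$ on extreme traces, for which
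\[
\big((A_X\rtimes_{\alpha_\theta}\zz)_{\theta\in\Theta},\ C(\Theta,A_X)\rtimes_\alpha\zz\big)
\]
is a continuous field of unital classifiable $\cs$-algebraic quantum metric Choquet simplices. If $\theta\mapsto h_\theta$ is also continuous for the equivariant Gromov--Hausdorff distance, then the fibres are continuous for the quantum Gromov--Hausdorff distance.
\end{thm}

In \cite[Theorem 1]{Jacelon}, whose full hypotheses are listed in \cite[Theorem 5.7]{Jacelon}, $X$ is connected and the maps $h_\theta$ are uniformly Lipschitz and pointwise continuous in $\theta$, so they form a continuous family in our sense. The lifts obtained there are endomorphisms. For automorphisms, the crossed products by $\nn$ used there are the usual ones by $\zz$.

The proof in \cite{Jacelon}, which is the only one we know of, rests on the classification of embeddings $A_X\to C(\Theta,A_X)$ by the total invariant. This is taken from a sequel to \cite{CGSTW} that is cited as being in preparation. The proof then calls on genericity and permanence theorems for finite Rokhlin dimension \cite{HWZ,SWZ}, and on an adaptation of a convergence theorem of Chung \cite{Chung}. We use none of these results, and from \cite{Jacelon} we take only definitions.

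Our idea is to move the problem to the interval. The simplex of probability measures on $X$ is an affine retract of that on $[0,1]$, and a measure on $[0,1]$ has a canonical realisation by a diagonal operator, namely its quantile function. Being canonical, this realisation is continuous in any parameters. It replaces the existence half of classification. The uniqueness half is replaced by the observation that a diagonal matrix can be approximately sorted by a unitary depending continuously on its entries.

Several of the ingredients are old. The closest precedents for the construction are Thomsen's realisation of trace simplices by limits of interval algebras \cite{Thomsen} and Elliott's classification of such limits \cite{Elliott}, whose approximate intertwining we run with a parameter. Forcing simplicity at a summable cost in trace is the device of Goodearl \cite{Goodearl}. The retraction is Milutin's (see \cite{Ditor}). For the connection between transport of measures and unitary orbits, see \cite{JSV}. Tridiagonal matrices are used for approximate diagonalisation by Xue \cite{Xue}, over spaces of dimension at most two. We avoid any such restriction because our matrices are diagonal to begin with.

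Two definitions in \cite{Jacelon} need a comment. First, the equivariant Gromov--Hausdorff distance is that of Fukaya and Chung, whose comparison maps are almost isometric. This clause is omitted when the definition is recalled in \cite[Definition 5.6]{Jacelon}, but it is needed (Example~\ref{ex:torus}). Second, the seminorms on the fibres are specified in \cite{Jacelon} by a formula stated for real order unit spaces. Our seminorms agree with that formula on self-adjoint elements, so they give the same metrics and quantum distances. On other elements we use a quotient seminorm, because applying the real formula to them verbatim would make the continuous field assertion false (Example~\ref{ex:complex}).

\subsection*{Organisation} Section~\ref{section:spaces} describes the quantum metric structures and Section~\ref{section:distances} the distances between them. The lifts are constructed in Section~\ref{section:lifts} (see Theorem~\ref{thm:lift}). In Section~\ref{section:fields}, we deduce Theorem~\ref{thm:main} (see Theorem~\ref{thm:field}) and give the two examples, which play no part in the proof.

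\begin{notation}
The following conventions are in force throughout.
\begin{itemize}
\item Compact spaces are nonempty, $I=[0,1]$, and $\lambda$ is Lebesgue measure on $I$.
\item A family $(h_\theta)_{\theta\in\Theta}$ of homeomorphisms is \emph{continuous} if $(\theta,x)\mapsto h_\theta(x)$ is continuous. By compactness, $(h_\theta^{-1})_{\theta\in\Theta}$ is then continuous too.
\item $\prob(X)$ is the space of Borel probability measures on $X$ with the $w^*$-topology, and $\prob(X)^h$ is the set of $h$-invariant ones. The norm on measures is that of $C(X)^*$.
\item $\Lip(f)$ is the Lipschitz constant of $f\colon X\to\cc$. The Wasserstein metric $W_\rho(\mu,\nu)=\sup\{|\mu(f)-\nu(f)| \mid f\text{ real},\ \Lip(f)\le1\}$ metrises $\prob(X)$.
\item $T(A)$ is the space of tracial states of a unital $\cs$-algebra $A$. We write $\widehat a(\tau)=\tau(a)$, and $T(\varphi)(\tau)=\tau\circ\varphi$ for a unital $^*$-homomorphism $\varphi$.
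\item `Classifiable' is shorthand for simple, separable, nuclear, $\js$-stable and satisfying the UCT, where $\js$ is the Jiang--Su algebra.
\end{itemize}
\end{notation}

\section{Quantum simplices} \label{section:spaces}

Let $A$ be a separable, unital $\cs$-algebra with $T(A)\ne\emptyset$. By Cuntz and Pedersen \cite[Section 2]{CP}, the map $a\mapsto\widehat a$ takes $A_{sa}$ onto the space $\aff(T(A))$ of real continuous affine functions, identifying it with their quotient $A^q$, and every element of the kernel is a norm limit of sums of commutators.

We order $A^q$ by the closure of the image of $A_+$. The bounded functionals that are positive on this cone are the nonnegative multiples of tracial states, so by Hahn--Banach this is the pointwise order. Thus, $A^q$ is `tracially ordered' as required in \cite{Jacelon}. (The closure must be understood there as well, since no trace vanishes on a nonzero positive element of a simple algebra.)

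\begin{definition}[{\cite[Definitions 2.10 and 2.13]{Jacelon}}]
Let $L\colon A\to[0,\infty]$ be a $^*$-invariant, lower semicontinuous, densely finite seminorm that vanishes exactly when $\widehat a$ is constant. The pair $(A,L)$ is a \emph{$\cs$-algebraic quantum metric Choquet simplex} ($\cs$-QMCS) if
\[
\rho_L(\sigma,\tau)=\sup\{|\sigma(a)-\tau(a)| \mid a\in A_{sa},\ L(a)\le1\}
\]
metrises the $w^*$-topology of $T(A)$. It is a \emph{$\cs$-algebraic quantum metric Bauer simplex} ($\cs$-QMBS) \emph{associated with $(X,\rho)$} if, in addition, $(T(A),\rho_L)$ is affinely isometric to $(\prob(X),W_\rho)$.
\end{definition}

All of our seminorms are instances of the quotient construction of \cite[Section 3]{Rieffel04}. Suppose that $T(A)$ has been identified, by an affine homeomorphism, with a closed convex set $K\subseteq\prob(X)$. Say that $f\in C(X)$ \emph{represents} $a\in A$ if $\mu(f)=\widehat a(\mu)$ for every $\mu\in K$, and set
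\begin{equation} \label{eqn:L}
L_K(a)=\inf\{\Lip(f) \mid f \text{ represents } a\}\in[0,\infty].
\end{equation}

\begin{proposition} \label{prop:seminorm}
The pair $(A,L_K)$ is a $\cs$-QMCS with $\rho_{L_K}=W_\rho|_K$. The infimum in \eqref{eqn:L} is attained when it is finite. For $a\in A_{sa}$, it equals the Lipschitz constant of $\widehat a$ on $(K,W_\rho)$.
\end{proposition}

\begin{proof}
Clearly, $L_K$ is a $^*$-invariant seminorm. If $f$ represents $a$, then $\|f\|\le\|a\|+\Lip(f)\diam X$. By Arzel\`a--Ascoli, a finite infimum is therefore attained, which identifies the kernel, and $L_K$ is lower semicontinuous. Every real $f$ represents some self-adjoint element, and a self-adjoint element represented by $f$ is also represented by $\operatorname{Re}f$. Hence, $\rho_{L_K}=W_\rho|_K$.

The set $\mathcal{L}=\{a\in A_{sa} \mid L_K(a)\le1\}$ is closed and convex. A continuous functional on $A_{sa}$ that is bounded above on $\mathcal{L}$ factors through $\aff(K)$ and kills the constants. It is therefore $c(\mu-\nu)$ for some $c\ge0$ and $\mu,\nu\in K$, and its supremum on $\mathcal{L}$ is $cW_\rho(\mu,\nu)$. By Hahn--Banach, $\mathcal{L}$ has dense span in $A_{sa}$ and consists of exactly those $a$ for which $\widehat a$ is $1$-Lipschitz.
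\end{proof}

\section{Quantum distances} \label{section:distances}

The quantum Gromov--Hausdorff distance $\dq$ between two $\cs$-QMCS is Rieffel's distance between their quotients $A^q$. Apart from the triangle inequality, we need one property of it \cite[Proposition 5.7]{Rieffel04}: the quotients of a compact quantum metric space determined by two closed convex sets of states are no further apart than the Hausdorff distance between those sets. Applied to the real Lipschitz functions on $X$, this reads
\begin{equation} \label{eqn:dq}
\dq\big((A,L_K),(A',L_{K'})\big)\le\dist_{\mathrm{H}}^{W_\rho}(K,K').
\end{equation}

\begin{definition}[{\cite[Definition 6.8]{Fukaya}, \cite[Definition 3.1]{Chung}}] \label{def:egh}
Let $h$ and $h'$ be homeomorphisms of $X$. An \emph{$\eps$-approximation} from $h$ to $h'$ is a map $f\colon X\to X$, not necessarily continuous, with $\eps$-dense image and with
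\[
|\rho(fx,fy)-\rho(x,y)|\le\eps \quad\text{and}\quad \rho\big((h')^nfx,fh^nx\big)\le\eps
\]
for all $x,y\in X$ and $n\in\zz$. The \emph{equivariant Gromov--Hausdorff distance} is the infimum of those $\eps$ for which $\eps$-approximations exist in both directions.
\end{definition}

Chung \cite[Theorem 1.3]{Chung} proves that, for isometric actions, this distance controls the Gromov--Hausdorff distance between the spaces of invariant measures. For \eqref{eqn:dq}, we need these spaces to be close inside $\prob(X)$. We use twice the standard fact that an isometric map of a compact metric space into itself is onto.

\begin{proposition} \label{prop:hausdorff}
If homeomorphisms $h_i$ converge to a homeomorphism $h$ both uniformly and in the equivariant Gromov--Hausdorff distance, then $K_i=\prob(X)^{h_i}$ converges to $K=\prob(X)^h$ in the Hausdorff distance.
\end{proposition}

\begin{proof}
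By compactness of the space of closed sets, we may assume that $K_i\to K'$, and must show that $K'=K$. The set $K'$ is closed and convex, and $K'\subseteq K$ by uniform convergence.

Choose $\eps_i$-approximations $f_i$ from $h$ to $h_i$ with $\eps_i\to0$. After passing to a subsequence, they converge on a countable dense set. Being almost isometric, they then converge uniformly to an isometry $f$ of $X$. Thus,
\[
\kappa_i:=\sup_{n\in\zz,\,x\in X}\rho(h_i^nf_ix,fh^nx)\longrightarrow0.
\]
Let $\mu\in K$ be ergodic. Birkhoff's theorem provides $x\in X$ with $\frac1N\sum_{n=1}^N\delta_{h^nx}\to\mu$. Any limit point, as $N\to\infty$, of $\frac1N\sum_{n=1}^N\delta_{h_i^nf_ix}$ lies in $K_i$ and is within $\kappa_i$ of $f_*\mu$. So $f_*\mu\in K'$, and Krein--Milman gives $f_*K\subseteq K'\subseteq K$. As $f_*$ is isometric for $W_\rho$, these inclusions are equalities.
\end{proof}

\section{Quantum lifts} \label{section:lifts}

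\subsection{Measures on the interval}

We begin with a form of Milutin's lemma (see \cite{Ditor}), and include its classical proof.

\begin{proposition} \label{prop:milutin}
There are continuous affine maps $r\colon\prob(X)\to\prob(I)$ and $s\colon\prob(I)\to\prob(X)$ with $sr=\id$.
\end{proposition}

\begin{proof}
For $n\ge1$, take a finite partition of unity $(w_{n,j})_{j\in J_n}$ on $X$ whose supports have diameter at most $1/n$. Let $Y\subseteq\prod_nJ_n$ be the closed set of sequences $(j_n)$ for which $\bigcap_n\supp w_{n,j_n}$ is nonempty. Sending $(j_n)$ to the one point of this intersection defines a continuous map $\pi\colon Y\to X$. The product $r_x$ of the probability vectors $(w_{n,j}(x))_{j\in J_n}$ is carried by $\pi^{-1}(x)$, and it is continuous in $x$, as one sees on cylinder sets.

Embed the zero-dimensional space $Y$ in $I$. Extend $y\mapsto\delta_{\pi(y)}$ to a continuous map $t\mapsto s_t$ from $I$ to $\prob(X)$, linearly across the gaps of $Y$ and constantly at the ends. Then, $r\mu=\int r_x\,d\mu(x)$ and $s\nu=\int s_t\,d\nu(t)$ are as required.
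\end{proof}

The \emph{quantile function} $q_\nu\colon I\to I$ of $\nu\in\prob(I)$ is
\[
q_\nu(y)=\min\{t\in I \mid \nu([0,t])\ge y\}.
\]
Recall that $(q_\nu)_*\lambda=\nu$, and that $\nu_i\to\nu$ implies $q_{\nu_i}\to q_\nu$ almost everywhere. If $\nu,\nu'\ge\eps\lambda$ for some $\eps>0$, then
\begin{equation} \label{eqn:quantile}
|q_\nu(y)-q_{\nu'}(y')|\le\frac{|y-y'|+\|\nu-\nu'\|}{\eps}.
\end{equation}
Indeed, call the right-hand side $c$ and put $t=q_{\nu'}(y')$. Either $t+c>1$ or $\nu([0,t+c])\ge y'-\|\nu-\nu'\|+\eps c\ge y$. In both cases $q_\nu(y)\le t+c$, and symmetry gives \eqref{eqn:quantile}. In particular, these quantile functions are uniformly Lipschitz, so $\nu\mapsto q_\nu$ is continuous from $\{\nu\in\prob(I) \mid \nu\ge\eps\lambda\}$ to $C(I)$.

Let $\uhf=\bigotimes_{k\ge2}M_k$ be the universal UHF algebra and $\dd\subseteq\uhf$ the tensor product of the diagonal subalgebras. The \emph{distribution} of a positive contraction in a UHF algebra is its spectral measure with respect to the trace. The element
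\[
\xi=\sum_{k\ge2}\frac{1}{k!}\diag(0,1,\dots,k-1)\in\dd,
\]
whose $k$th term lies in the factor $M_k$, has distribution $\lambda$. So for $\nu\ge\eps\lambda$, the element $q_\nu(\xi)\in\dd$ has distribution $\nu$ and depends continuously on $\nu$. This is our existence theorem. The next proposition is our uniqueness theorem.

\begin{proposition} \label{prop:sort}
Let $Z$ be a compact metrisable space, $\kappa>0$, and $a,b\in C(Z,\dd\otimes\dd)$ positive contractions. Suppose that, for every $z$, the distributions $\nu_z$ of $a(z)$ and $\nu_z'$ of $b(z)$ satisfy $\sup|q_{\nu_z}-q_{\nu'_z}|\le\kappa$. Then, $\|uau^*-b\|\le2\kappa$ for some unitary $u\in C(Z,\uhf\otimes\uhf)$.
\end{proposition}

\begin{proof}
Put $\eta=\kappa/8$. In a large enough finite product $M_N$ of the tensor factors, choose diagonal positive contractions $a',b'\in C(Z,M_N)$ within $\eta$ of $a,b$. Let $J\in M_N$ have entries $\frac12$ next to the diagonal and $0$ elsewhere, so that $\|J\|\le1$.

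The eigenvalue equation for $a'(z)+\eta J$ determines all coordinates of an eigenvector, one after another, from the first. Hence, the eigenvalues are simple and no eigenvector has first coordinate zero. There is therefore exactly one real orthogonal matrix $u_a(z)$ with nonnegative first row such that $u_a(z)^*(a'(z)+\eta J)u_a(z)$ is diagonal with nondecreasing entries. The map $u_a$ has closed graph and the orthogonal group is compact, so $u_a$ is continuous.

The $j$th smallest diagonal entry of $a'(z)$ is the quantile of its distribution at $j/N$. This is within $\eta$ of $q_{\nu_z}(j/N)$, since $a(z)-\eta\le a'(z)\le a(z)+\eta$ in the commutative algebra $\dd\otimes\dd$. By Weyl's inequality, adding $\eta J$ moves the $j$th eigenvalue by at most $\eta$. As $\|a-(a'+\eta J)\|\le2\eta$, we obtain
\[
\big\|u_a(z)^*a(z)u_a(z)-\diag\big(q_{\nu_z}(j/N)\big)_{j=1}^N\big\|\le4\eta.
\]
Define $u_b$ likewise and take $u=u_bu_a^*$.
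\end{proof}

\subsection{The intertwining}

Let $A_n=C(I)\otimes\uhf^{\otimes n}$ for $n\ge0$, so that $T(A_n)=\prob(I)$, and let $\iota\in C(I)$ be the identity function. For a homeomorphism $g$ of $X$ and $\eps\in(0,1)$, define $P_{g,\eps}\colon\prob(I)\to\prob(I)$ by
\[
P_{g,\eps}\nu=(1-\eps)\,rg_*s\nu+\eps\lambda.
\]
Define a unital $^*$-homomorphism $\varphi_{g,\eps}\colon C(I)\to C(I,\dd)\subseteq A_1$ by
\[
\varphi_{g,\eps}(\iota)(t)=q_{P_{g,\eps}\delta_t}(\xi).
\]
Tensoring it with the identity of $\uhf^{\otimes n}$ gives a map $A_n\to A_{n+1}$, for which we use the same symbol. By construction, $T(\varphi_{g,\eps})=P_{g,\eps}$. Since $P_{g,\eps}\delta_t$ has full support, $\varphi_{g,\eps}$ is injective even after evaluation at any one $t\in I$.

From $sr=\id$ we get the two identities on which the proof rests:
\begin{align}
sP_{g,\eps}\nu&=(1-\eps)\,g_*s\nu+\eps\,s\lambda, \label{eqn:one}\\
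P_{g,\eps}P_{g^{-1},\eps'}\nu&=(1-\eps)\big((1-\eps')\,rs\nu+\eps'\,rg_*s\lambda\big)+\eps\lambda. \label{eqn:two}
\end{align}
In the second, $g$ survives only in a term of mass at most $\eps'$.

\begin{theorem} \label{thm:lift}
Let $(h_\theta)_{\theta\in\Theta}$ be a continuous family of homeomorphisms of $X$, with $\Theta$ compact and metrisable. Then, there are a simple, unital inductive limit $A$ of the algebras $A_n$, an affine homeomorphism $T(A)\cong\prob(X)$ and a point-norm continuous family of automorphisms $(\beta_\theta)_{\theta\in\Theta}$ of $A$ with $T(\beta_\theta)=(h_\theta)_*$.
\end{theorem}

\begin{proof}
We will choose $\eps_0=\frac12$ and $0<\eps_{n+1}\le\eps_n/2$ recursively, and set $A=\varinjlim(A_n,\varphi_{\id,\eps_n})$. Let $B_n=C(\Theta,A_n)$. Once $\eps_n$ is chosen, define $\varphi_n,\psi_n\colon B_n\to B_{n+1}$ in the fibre over $\theta$ by
\[
\varphi_n=\varphi_{\id,\eps_n},\qquad \psi_n=\begin{cases}\varphi_{h_\theta,\eps_n}&\text{if $n$ is even,}\\ \varphi_{h_\theta^{-1},\eps_n}&\text{if $n$ is odd.}\end{cases}
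\]
These maps preserve continuity in $\theta$ because $\nu\mapsto q_\nu$ is continuous on $\{\nu\ge\eps_n\lambda\}$.

\emph{The recursion.} Suppose that $\eps_n$ and a finite set $F_n\subseteq B_n$ are given. We claim that, for small enough $\eps_{n+1}$, there is a unitary $u_n\in B_{n+2}$ with
\begin{equation} \label{eqn:step}
\|u_n\psi_{n+1}\psi_n(b)u_n^*-\varphi_{n+1}\varphi_n(b)\|<2^{-n}\quad\text{for } b\in F_n.
\end{equation}
The elements $\psi_{n+1}\psi_n(\iota)$ and $\varphi_{n+1}\varphi_n(\iota)$ lie in $C(\Theta\times I,\dd\otimes\dd)\otimes1$. Their distributions at $(\theta,t)$ are given by \eqref{eqn:two} with $\nu=\delta_t$, $\eps=\eps_n$ and $\eps'=\eps_{n+1}$, for $g=h_\theta^{\pm1}$ and $g=\id$ respectively. By \eqref{eqn:quantile}, the quantile functions differ by at most $2\eps_{n+1}/\eps_n$. Proposition~\ref{prop:sort} gives a unitary $u_n\in C(\Theta\times I,\uhf\otimes\uhf)\otimes1$ for which the two $^*$-homomorphisms in \eqref{eqn:step} differ at $\iota$ by at most $4\eps_{n+1}/\eps_n$. They agree on $C(\Theta,\uhf^{\otimes n})$. Polynomials in $\iota$ with coefficients in this subalgebra are dense in $B_n$, so the claim follows.

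From now on, regard the maps $\varphi_n$ as inclusions. Starting with $v_0=1$ and $F_0=\emptyset$, put
\[
\psi_n'=\Ad(v_n)\circ\psi_n\quad\text{and}\quad v_{n+1}=u_n\psi_{n+1}(v_n)^*.
\]
Let $F_{n+1}$ consist of $F_n$, $\psi'_n(F_n)$ and the first $n$ terms of a fixed dense sequence in each of $B_0,\dots,B_n$. This completes the recursion, and \eqref{eqn:step} becomes
\begin{equation} \label{eqn:zigzag}
\|\psi'_{n+1}\psi'_n(b)-b\|<2^{-n}\quad\text{for } b\in F_n.
\end{equation}

\emph{The automorphisms.} For $b\in F_n$, comparison of both terms with $\psi'_{n+2}\psi'_{n+1}\psi'_n(b)$ gives $\|\psi'_{n+2}(b)-\psi'_n(b)\|<2^{-n}+2^{-n-1}$. The limits $\beta=\lim_n\psi'_{2n}$ and $\gamma=\lim_n\psi'_{2n+1}$ therefore exist pointwise on $\bigcup_nB_n$, and extend to endomorphisms of its closure $C(\Theta,A)$. On $F_n$, the map $\psi_n'$ is within $2^{1-n}$ of $\beta$ if $n$ is even, and of $\gamma$ if $n$ is odd. Since $\psi_n'(F_n)\subseteq F_{n+1}$, \eqref{eqn:zigzag} yields $\gamma\beta=\beta\gamma=\id$. Both maps are $C(\Theta)$-linear, so $\beta$ is a point-norm continuous family of automorphisms $\beta_\theta$ of $A$.

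\emph{Simplicity.} A nonzero closed ideal of $A$ contains a nonzero element of some $A_n$. In $A_{n+1}$, this element is a nowhere vanishing function from $I$ to a simple algebra, so it generates $A_{n+1}$ as an ideal. Thus, $A$ is simple.

\emph{Traces.} A trace $\tau\in T(A)$ is a sequence $(\nu_n)$ in $\prob(I)$ with $\nu_n=P_{\id,\eps_n}\nu_{n+1}$. By \eqref{eqn:one}, $\|s\nu_n-s\nu_{n+1}\|\le2\eps_n$, so $s\nu_n$ converges to some $\mu\in\prob(X)$. Put $c_n=\prod_{m\ge n}(1-\eps_m)$, which tends to $1$. Iterating \eqref{eqn:one} gives $s\nu_n=c_n\mu+(1-c_n)s\lambda$, and hence
\[
\nu_n=(1-\eps_n)\,r\big(c_{n+1}\mu+(1-c_{n+1})s\lambda\big)+\eps_n\lambda.
\]
Conversely, for any $\mu$ this formula defines a compatible sequence with $s\nu_n\to\mu$. It is continuous and affine in $\mu$, so $T(A)\cong\prob(X)$.

Finally, traces do not see the unitaries $v_m$. The restriction of $\tau\circ\beta_\theta$ to $A_n$ is therefore the limit, over even $m$, of
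\[
P_{\id,\eps_n}\cdots P_{\id,\eps_{m-1}}P_{h_\theta,\eps_m}\nu_{m+1}.
\]
By \eqref{eqn:one}, $s$ maps this limit to $c_n(h_\theta)_*\mu+(1-c_n)s\lambda$. Letting $n\to\infty$ shows that $\tau\circ\beta_\theta$ corresponds to $(h_\theta)_*\mu$.
\end{proof}

\section{Quantum fields} \label{section:fields}

\subsection{The field of crossed products}

\begin{definition}[{\cite[Definition 5.1]{Jacelon}, after \cite[Definition 6.4]{Li}}] \label{def:field}
A unital continuous field of $\cs$-algebras $((C_\theta)_{\theta\in\Theta},\Gamma)$, each of whose fibres is a $\cs$-QMCS $(C_\theta,L_\theta)$, is a \emph{continuous field of $\cs$-QMCS} if the following holds. Whenever $a\in C_\theta$, $L_\theta(a)<\infty$ and $\eps>0$, there is a section $x\in\Gamma$ such that $\|x_\theta-a\|<\eps$, $L_\theta(x_\theta)<L_\theta(a)+\eps$ and $\eta\mapsto L_\eta(x_\eta)$ is upper semicontinuous at $\theta$.
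\end{definition}

We can now prove the detailed form of Theorem~\ref{thm:main}. Tensoring with a model automorphism to obtain Rokhlin towers is standard (cf.\ \cite{HWZ}), as is the compression argument that exploits them (cf.\ \cite{Kishimoto}).

\begin{theorem} \label{thm:field}
Let $(X,\rho)$ and $(h_\theta)_{\theta\in\Theta}$ be as in Theorem~\ref{thm:main}, and write $K_\theta=\prob(X)^{h_\theta}$. Then, there are a unital classifiable $\cs$-QMBS $A_X$ associated with $(X,\rho)$ and a point-norm continuous family $\alpha=(\alpha_\theta)_{\theta\in\Theta}$ of automorphisms of $A_X$ with $T(\alpha_\theta)=(h_\theta)_*$, such that:
\begin{enumerate}[(i)]
\item \label{it:1} each $\alpha_\theta$ has Rokhlin dimension zero;
\item \label{it:2} each $C_\theta:=A_X\rtimes_{\alpha_\theta}\zz$ is unital and classifiable, and every invariant trace of $A_X$ extends uniquely to $C_\theta$, so that $T(C_\theta)\cong K_\theta$;
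\item \label{it:3} with $L_\theta:=L_{K_\theta}$ and $\Gamma:=C(\Theta,A_X)\rtimes_\alpha\zz$, the pair $((C_\theta,L_\theta)_{\theta\in\Theta},\Gamma)$ is a continuous field of $\cs$-QMCS;
\item \label{it:4} if $\theta\mapsto h_\theta$ is continuous for the equivariant Gromov--Hausdorff distance, then $\theta\mapsto(C_\theta,L_\theta)$ is continuous for $\dq$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $A$ and $\beta_\theta$ from Theorem~\ref{thm:lift}. Let $\sigma$ be the automorphism of $\uhf$ that conjugates each factor $M_k$ by the cyclic shift, and set
\[
A_X=A\otimes\uhf\otimes\js,\qquad\alpha_\theta=\beta_\theta\otimes\sigma\otimes\id.
\]
Recall that $\js$ is a simple, unital, monotracial inductive limit of separable type I algebras with $\js\otimes\js\cong\js$ \cite{JS}. So $A_X$ is simple, $T(A_X)=\prob(X)$ and $T(\alpha_\theta)=(h_\theta)_*$. Proposition~\ref{prop:seminorm} makes $A_X$ a $\cs$-QMBS associated with $(X,\rho)$. Both $A_X$ and $C_\theta$ have $\js$ as a tensor factor. Both are separable and nuclear and satisfy the UCT, since the bootstrap class contains the separable type I algebras and is closed under inductive limits and crossed products by $\zz$ \cite{RS}.

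\eqref{it:1} Let $k\ge2$ be a multiple of $p\in\nn$. For $j\in\zz/p\zz$, let $e_j$ be the sum of the diagonal matrix units of $M_k\subseteq1\otimes\uhf\otimes1$ whose indices are congruent to $j$. These projections sum to $1$, are cyclically permuted by $\alpha_\theta$, and are asymptotically central in $A_X$ as $k\to\infty$. They are thus Rokhlin towers of any prescribed height $p$.

\eqref{it:2} Let $U\in C_\theta$ be the canonical unitary and $E\colon C_\theta\to A_X$ the canonical faithful expectation. If $c=\sum_{|n|<p}a_nU^n$, then
\[
\sum_je_jce_j=\sum_{|n|<p}\sum_je_ja_ne_{j+n}U^n\longrightarrow a_0=E(c)\quad\text{as }k\to\infty.
\]
The maps $c\mapsto\sum_je_jce_j$ are contractive. So for every $c\in C_\theta$, $E(c)$ is a limit of such compressions of $c$. Consequently, $E$ maps every closed ideal into itself, and $\tau=\tau\circ E$ for every $\tau\in T(C_\theta)$. The first fact gives simplicity of $C_\theta$, because $E$ is faithful and $A_X$ is simple. The second shows that composition with $E$ is the only way to extend an invariant trace.

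\eqref{it:3} The algebra $C(\Theta)$ is central in $\Gamma$, and by the universal property of the crossed product, the fibre of $\Gamma$ at $\theta$ is $C_\theta$. As in any $C(\Theta)$-algebra, $\theta\mapsto\|x_\theta\|$ is upper semicontinuous with supremum $\|x\|$ for $x\in\Gamma$. A faithful representation of $A_X$ on $H$ induces faithful regular representations of all the $C_\theta$ on $\ell^2(\zz,H)$. There, $\theta\mapsto x_\theta$ is strongly continuous, so its norm is also lower semicontinuous. (This is Rieffel's argument \cite{Rieffel89}.) Each $(C_\theta,L_\theta)$ is a $\cs$-QMCS by Proposition~\ref{prop:seminorm}.

Now let $a\in C_\theta$ with $L_\theta(a)<\infty$, and let $\eps>0$. Choose $f$ representing $a$ with $\Lip(f)=L_\theta(a)$, and $b\in A_X$ with $\widehat b(\mu)=\mu(f)$ for all $\mu\in\prob(X)$. Every trace of $C_\theta$ vanishes on $a-b$, so $a-b$ is at distance less than $\eps$ from a finite sum of commutators. Lift this to a sum of commutators in $\Gamma$ and add the constant section $b$. The resulting section $x$ satisfies $\|x_\theta-a\|<\eps$, and $f$ represents $x_\eta$ in every fibre. Hence,
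\[
L_\eta(x_\eta)\le\Lip(f)=L_\theta(a)=L_\theta(x_\theta)\quad\text{for every }\eta\in\Theta,
\]
which verifies Definition~\ref{def:field}.

\eqref{it:4} Combine Proposition~\ref{prop:hausdorff} with \eqref{eqn:dq}.
\end{proof}

\subsection{Two examples}

It remains to justify the two comments on definitions made in Section~\ref{section:intro}. In both examples, $\Theta=\nn\cup\{\infty\}$, $X$ is connected, and the maps $h_\theta$ form a continuous family whose powers are uniformly Lipschitz.

\begin{example} \label{ex:torus}
Let $h_n$ and $h_\infty$ be the rotations of $\rr^2/\zz^2$ by $(\sqrt2,\sqrt3/n)$ and $(\sqrt2,0)$. Each generates a free action with continuum many orbits, so any two are conjugate by a bijection of sets. Without the almost-isometry clause in Definition~\ref{def:egh}, all distances between them would be zero. But every $K_n$ is a point and $K_\infty$ is not, so the fibres are not $\dq$-continuous at $\infty$.
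\end{example}

\begin{example} \label{ex:complex}
Suppose that $L_\theta(a)$ were defined as the Lipschitz constant of $\widehat a\colon K_\theta\to\cc$ for non-self-adjoint $a$ as well. We show that the condition in Definition~\ref{def:field} could then fail.

Let $\omega=e^{2\pi i/3}$, and give $\cc\times\rr$ the $\ell^1$-norm for the basis $(\omega^j,1)$, $j=0,1,2$. Its unit ball meets $\cc\times\{0\}$ in the hexagon with vertices $(\omega^j-\omega^k)/2$, $j\ne k$. So $|z|\le\kappa\|(z,0)\|$, where $\kappa=\sqrt3/2<1$. Let $X=\{|z|\le1\}\times[-2,2]$ and $\Lambda=(1-\omega)\zz[\omega]$. Let $w_n(z)\in[0,1/n]$ be the Euclidean distance from $z$ to $\Lambda/n$, and let $w_\infty=0$. On each segment $\{z\}\times[-2,2]$, let $h_\theta$ be the involution that swaps the ends, fixes $(z,w_\theta(z))$ and is affine on either side of this point. These involutions are uniformly Lipschitz, and $h_n\to h_\infty$ uniformly, hence also in the sense of Definition~\ref{def:egh}.

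Measures in $K_\infty$ have barycentres in $\cc\times\{0\}$, so $G(\mu)=\int z\,d\mu$ is $\kappa$-Lipschitz on $K_\infty$. Choose $a\in C_\infty$ with $\widehat a=G|_{K_\infty}$, and suppose that $x$ is a section as in Definition~\ref{def:field}. The function $(\theta,\mu)\mapsto\widehat{x_\theta}(\mu)$ is continuous. So for large $n$, $\widehat{x_n}$ is $(\kappa+\eps)$-Lipschitz and within $2\eps$ of $G$ on $K_n$. Write its value at $\delta_{(z,w_n(z))}\in K_n$ as $z+v(z)$, where $|v|\le2\eps$.

Consider the honeycomb graph whose edges join $z\in\Lambda/n$ to $z'=z+\omega^j/n$. The fixed points above $z$ and $z'$ are at distance $1/n$, and therefore
\[
\operatorname{Re}\big(\omega^{-j}(v(z)-v(z'))\big)\ge\frac{1-\kappa-\eps}{n}.
\]
Sum this over the edges in the unit disc, whose number is of order $n^2$. Since $\sum_j\omega^{-j}=0$, only the $O(n)$ vertices near the boundary contribute to the left-hand side. Thus, $1-\kappa-\eps\le C\eps$ for an absolute constant $C$, which is false for small $\eps$.
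\end{example}

\end{document}
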